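\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\MO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\MR}{\mathcal{R}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\bh}{\bar h}
\newcommand{\bT}{\bar T}
\newcommand{\bchi}{\bar\chi}
\newcommand{\p}{\partial}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\FP}{FP}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{Exact correlators of physical operators in $J\bar T$ deformed CFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the correlation functions of the physical operators introduced by Chen, Du and Song in $J\bar T$-deformed CFTs on the plane. Beyond second order, these were known only in the leading-log approximation. We show that the normal-ordered exponential of the integrated stress tensor, which dresses these operators, acts as a conformal map of Mandelstam type. This gives every $N$-point function in closed form, with all subleading logarithms, for arbitrary weights, charges and central charge. At fixed right-moving energies the perturbation series converges for every value of the deformation parameter. The two-point function is a CFT correlator with shifted weights times an explicit form factor. In a unitary theory its spectral density is non-negative, a property that can fail at leading-log order. Its transform to Euclidean time is positive, analytic and monotonic, without the oscillations and cusps of the Borel-summed leading logarithms. The momentum-space results extend to the $T\bar T$ deformation.
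\end{abstract}

\section{Introduction}

The $T\bar T$ deformation \cite{SZ,CNST} and the $J\bar T$ deformation \cite{Guica17} are irrelevant deformations of two-dimensional field theories whose spectra are known at finite coupling. The $J\bar T$ deformation preserves the left-moving conformal symmetry and makes the right-moving sector non-local. This is the pattern expected in the Kerr/CFT correspondence \cite{KerrCFT}, and a single-trace version of the deformation describes strings on warped AdS$_3$ \cite{CGK,AS}.

Correlation functions are less well understood than spectra, partly because one must first choose the operators. For $T\bar T$, Cardy summed the leading logarithmic divergences \cite{Cardy}, and Aharony and Barel found the large-momentum behavior from the JT gravity path integral \cite{AB}. Worldsheet computations give two-point functions of CFT form with momentum-dependent weights \cite{CSSW,DN}. Few exact results exist for higher-point functions, as emphasized in \cite{DN}. For $J\bar T$, Guica studied conformal perturbation theory \cite{Guica19} and constructed a class of primary operators whose correlators are fixed by symmetry \cite{Guica21}.

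Chen, Du and Song \cite{CDS}, following their work with Liu on $T\bar T$ \cite{CDLS}, introduced a different class, the {\it physical} operators. Classically these depend only on fields at one spacetime point. At the quantum level they are defined by
\begin{equation}\label{CDSop}
\MO(p,\bar p)=\int d^2x\,e^{ipx+i\bar p\bar x}\,
\no{e^{-\frac{i\lambda}{2\pi}\left[\bar p\int^x j+\left(iq+\frac{\lambda k\bar p}{4\pi}\right)\int^{\bar x}\bT\right]}\,\tO(x,\bar x)}\,.
\end{equation}
Here the {\it dressed} operator $\tO$, of weights $(h,\bh)$ and charge $q$, the level-$k$ current $j$ and the stress tensor $\bT$ all obey CFT Ward identities. The exponential of $\int j$ is Gaussian, but that of $\int\bT$ is not. In \cite{CDS} the latter was expanded to second order, and only the highest power of the logarithm was kept at higher orders. That paper left open whether there are non-perturbative effects in momentum space, and what causes the oscillations and cusps it found in position space. More recently, Barbosa \cite{Barbosa} used BRST methods at right-moving central charge $24$ to show that the shifted weights in the two-point function hold to all orders. The answer there contains an operator-dependent factor, which was computed through $O(\lambda^2)$.

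In this paper we evaluate the exponential of $\int\bT$ exactly. For each operator define
\begin{equation}\label{agamma}
E\equiv i\bar p,\qquad a\equiv-\frac{\lambda q}{2\pi}+\frac{\lambda^2kE}{8\pi^2},\qquad \gamma\equiv aE,\qquad h_\lambda\equiv h+\gamma,\qquad \bh_\lambda\equiv\bh+\gamma ,
\end{equation}
and let $\gamma_{ij}\equiv E_ia_j+E_ja_i$. At fixed left-moving positions $x_i$ and right-moving energies $E_i$, we find the $N$-point function
\begin{equation}\label{main}
\begin{aligned}
\MG_N&=\int\prod_{i=1}^{N-1}\frac{dz_i}{2\pi i}\;e^{\sum_iE_iz_i}\prod_{i<j}(x_{ij}z_{ij})^{\gamma_{ij}}\;\MR\;\Big\langle\prod_{i=1}^N\tO_i(x_i,z_i)\Big\rangle,\\
\MR&=D^{1-\frac c{24}}\prod_{i=1}^N\kappa_i^{\frac c{24}-\bh_{\lambda,i}} .
\end{aligned}
\end{equation}
Here $c$ is the right-moving central charge. The quantities $D$ and $\kappa_i$, given in \eqref{D} and \eqref{kappa}, are elementary functions of the poles and zeros of $1+\sum_ja_j/(z-z_j)$. The leading-log formula of \cite{CDS} is obtained by setting $\MR=1$.

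We derive the following consequences of \eqref{main}.
\begin{itemize}
\item For every $N$, $\MG_N$ is an entire function of $\lambda$. The momentum-space series therefore needs no non-perturbative completion.
\item The factor $\MR$ cannot be absorbed into the normalization of the operators. This can be seen already in the three-point function.
\item The two-point function is the leading-log result multiplied by
\begin{equation}\label{F}
\MF(\gamma)=e^{2\gamma}\sum_{n=0}^\infty\frac{\Phi_n\,\gamma^n}{(2\bh_\lambda)_n},\qquad
\sum_{n=0}^\infty\Phi_n\tau^n=\frac{(1-\tau)^{2-\frac c{24}}}{(1+\tau)^{\frac c8}}\,e^{-(\gamma+2\bh-\frac c{12})\tau},
\end{equation}
where $(\,\cdot\,)_n$ is the Pochhammer symbol. At high energy $\MF$ grows as $4^\gamma\gamma^{c/72-1/2}$.
\item In a unitary theory the spectral density is non-negative. The position-space correlator built from it has no Stokes ambiguity, and as a function of Euclidean time it has neither oscillations nor cusps.
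\end{itemize}

The geometry behind \eqref{main} is that of light-cone string diagrams \cite{Mandelstam,BIM}. It has appeared before in the $T\bar T$ literature, in the non-critical string formulation of \cite{CKV} and in the vielbein of \cite{AB}. What is new here is a derivation, from the Ward identities alone, that the point-split exponential in \eqref{CDSop} equals a specific map of this type with specific local coordinates. This identification is what fixes the subleading logarithms.

Section \ref{sec:ops} sets up the operators and their normal ordering. Section \ref{sec:map} evaluates the stress tensor dressing. Sections \ref{sec:mom} and \ref{sec:pos} treat momentum space and position space, and Section \ref{sec:sum} is a summary. Appendix \ref{app:details} contains a second-order check and the proof of positivity, and Appendix \ref{app:compare} compares our results with earlier work.

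\section{The physical operators}\label{sec:ops}

In this section we state our assumptions and turn the definition \eqref{CDSop} into a recursion relation for correlators.

\subsection{Conventions}

On the plane the deformation is a canonical transformation \cite{KP,CDS}. As in \cite{CDS}, we assume that the dressed operators exist and have the correlators of the undeformed CFT. Thus $\tO$ is a Virasoro and Kac--Moody primary, $\bT$ has the standard OPE with central charge $c$, the OPE of $j$ with $\bT$ is regular, and
\begin{equation}
j(x')\tO(x)\sim\frac{q\,\tO(x)}{x'-x},\qquad j(x')j(x)\sim\frac{k}{(x'-x)^2}.
\end{equation}
We write $x=t_E+iy$ and $w\equiv\bar x=t_E-iy$, and treat $x$ and $w$ as independent complex variables. Operators are ordered by their real parts,
\begin{equation}\label{order}
\re x_1>\dots>\re x_N,\qquad \re w_1>\dots>\re w_N .
\end{equation}
In this region CFT correlators are analytically continued Wightman functions. They are holomorphic and grow at most polynomially in the imaginary directions.

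The dressing depends only on $\bar p$, so we transform only in $w$. With the notation \eqref{agamma}, the operator \eqref{CDSop} becomes
\begin{equation}\label{op}
\MO(x,E)=\int\frac{dw}{2\pi i}\,e^{Ew}\,\no{e^{b\chi_j(x)-a\bchi(w)}\tO(x,w)}\,,\qquad b\equiv-\frac{\lambda E}{2\pi},
\end{equation}
where $E$ is real and $w$ runs along a vertical line. The primitives $\chi_j$ of $j$ and $\bchi$ of $\bT$ are taken along a time slice with the Green's function $\frac12\sgn(y-y')$, that is,
\begin{equation}\label{chi}
\bchi(u)=\int^u du'\,\bT(u'),\qquad \int^u\equiv\frac12\Big(\int_{u-i\infty}^u+\int_{u+i\infty}^u\Big).
\end{equation}
With this choice all logarithms appear through the even function
\begin{equation}
L(s)\equiv\begin{cases}\log s,&\re s>0,\\ \log(-s),&\re s<0,\end{cases}
\end{equation}
with the principal branch. As in \cite{CDS}, the renormalization scale $\mu$ inside the logarithm is set to one.

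\subsection{Normal ordering}

Products in \cite{CDS} are defined by point splitting, with the pole terms and the logarithmic divergences discarded. We apply this rule to one factor of $\bchi$ at a time:
\begin{equation}\label{NO}
\no{\bchi^{\,n+1}\tO}(w)\equiv\FP_{u\to w}\ \bchi(u)\,\no{\bchi^{\,n}\tO}(w).
\end{equation}
The finite part $\FP$ is the coefficient of the $m=l=0$ term in the expansion in $(u-w)^mL(u-w)^l$. The integral in $\bchi(u)$ is performed inside correlators with all other points held fixed. The derivation in Section \ref{sec:map} shows that these integrals and expansions exist. In Appendix \ref{app:second} we check that \eqref{NO} reproduces the correlator of $\no{\bchi^2\tO}$ found in \cite{CDS}.

It is convenient to regard the $a_i$ and $b_i$ as independent parameters and to substitute their values at the end. The left-moving dressing is evaluated by Wick's theorem, as in \cite{CDS}. For $\sum_i b_i=\sum_i q_i=0$ it multiplies the correlator by
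\begin{equation}\label{left}
\prod_{i<j}x_{ij}^{\,b_iq_j+b_jq_i+kb_ib_j}=\prod_{i<j}x_{ij}^{\gamma_{ij}} .
\end{equation}
The $x_i$ play no further role, and we suppress them until Section \ref{sec:mom}. It remains to compute the correlators of
\begin{equation}
V_a(w)\equiv\sum_{n=0}^\infty\frac{(-a)^n}{n!}\,\no{\bchi^{\,n}\tO}(w).
\end{equation}
To obtain a closed system of equations we allow extra stress tensors, and define
\begin{equation}
W_m(u_1,\dots,u_m)\equiv\Big\langle\prod_{l=1}^m\bT(u_l)\prod_{j=1}^NV_{a_j}(w_j)\Big\rangle .
\end{equation}
The definition \eqref{NO} is then equivalent to
\begin{equation}\label{rec}
\frac{\p W_m}{\p a_i}=-\FP_{u\to w_i}\int^udu'\;W_{m+1}(u',u_1,\dots,u_m).
\end{equation}
This relation gives $W_m$ at order $n+1$ in the $a$'s in terms of $W_{m+1}$ at order $n$. It therefore has at most one power series solution that reduces to the CFT correlators at $a=0$.

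\section{The dressing as a conformal map}\label{sec:map}

In this section we solve \eqref{rec}. We first construct a conformal map, then verify that it gives a solution up to a c-number factor, and finally determine that factor. The $a_j$ are arbitrary throughout and need not sum to zero.

\subsection{The map and its normal form}

For points $z_1,\dots,z_N$ ordered as in \eqref{order}, consider
\begin{equation}\label{f}
f(z)=z+\sum_{j=1}^Na_jL(z-z_j),\qquad f'(z)=1+\sum_j\frac{a_j}{z-z_j}=\prod_{j}\frac{z-\xi_j}{z-z_j}.
\end{equation}
We label the zeros so that $\xi_j\to z_j$ as $a\to0$. Writing $\xi_i=z_i-a_i/\eta_i$, the condition $f'(\xi_i)=0$ becomes
\begin{equation}\label{eta}
\eta_i=1+\sum_{j\ne i}\frac{a_j}{z_{ij}-a_i/\eta_i},\qquad \eta_i=1+O(a).
\end{equation}

Near $z_i$ we look for a constant $w_i$ and a holomorphic coordinate $\zeta_i$ such that
\begin{equation}\label{nf}
f(z)=w_i+\zeta_i+a_iL(\zeta_i),\qquad \zeta_i(z)=(z-z_i)\,\sigma_i(z),
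\end{equation}
where $L(\zeta_i)$ means $L(z-z_i)+\log\sigma_i$. In terms of $g_i(z)\equiv f(z)-a_iL(z-z_i)$, which is holomorphic near $z_i$, this condition reads
\begin{equation}\label{nf2}
g_i(z)=w_i+(z-z_i)\sigma_i(z)+a_i\log\sigma_i(z).
\end{equation}
At $a=0$ it is solved by $w_i=z_i$ and $\sigma_i=1$. The linearization there, $(\delta w,\delta\sigma)\mapsto\delta w+(z-z_i)\delta\sigma$, is invertible on bounded holomorphic functions in a small disk. By the implicit function theorem there is a unique nearby solution, analytic in $a$.

We will need the scale factor $\kappa_i\equiv\sigma_i(z_i)$. Setting $z=z_i$ in \eqref{nf2} gives
\begin{equation}\label{wz}
w_i=z_i+\sum_{j\ne i}a_jL(z_{ij})-a_i\log\kappa_i .
\end{equation}
Differentiating \eqref{nf} gives
\begin{equation}\label{fprime}
f'=\zeta_i'\,\Big(1+\frac{a_i}{\zeta_i}\Big),
\end{equation}
so that $\zeta_i(\xi_i)=-a_i$ and $\sigma_i(\xi_i)=\eta_i$. Setting $z=\xi_i$ in \eqref{nf2} then gives
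\begin{equation}\label{wxi}
w_i=g_i(\xi_i)+a_i+a_i\log\frac{z_i-\xi_i}{a_i}.
\end{equation}
Comparing \eqref{wz} with \eqref{wxi}, we obtain
\begin{equation}\label{kappa}
\kappa_i=\eta_i\,e^{1/\eta_i-1}\prod_{j\neq i}\Big(1-\frac{a_i}{\eta_iz_{ij}}\Big)^{-a_j/a_i}.
\end{equation}

The right-hand side of \eqref{wxi} is stationary in $\xi_i$, so $\p w_i/\p z_j=a_j/(z_j-\xi_i)$. The residues of $f'$ are
\begin{equation}\label{ares}
a_j=\frac{\prod_l(z_j-\xi_l)}{\prod_{l\ne j}(z_j-z_l)} .
\end{equation}
Cauchy's determinant formula therefore gives the Jacobian
\begin{equation}\label{D}
D\equiv\det\frac{\p w_i}{\p z_j}=\prod_{i<j}\frac{\xi_i-\xi_j}{z_i-z_j}.
\end{equation}
Since $D=1+O(a)$, we can invert \eqref{wz} and regard the $z_j$ as functions of the $w_j$ and $a_j$.

\subsection{Solving the recursion}

We claim that the solution of \eqref{rec} is
\begin{equation}\label{sol}
W_m=\MN\,\langle X\rangle,\qquad
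X\equiv\prod_{l=1}^m\frac{\bT(Z_l)-\frac c{12}\{f,Z_l\}}{f'(Z_l)^2}\ \prod_{j=1}^N\kappa_j^{-\bh_j}\tO_j(z_j).
\end{equation}
Here $Z_l=f^{-1}(u_l)$, $\{f,z\}$ is the Schwarzian derivative, and $\MN$ is a c-number independent of $m$ and equal to one at $a=0$. The initial condition clearly holds. We now evaluate the right-hand side of \eqref{rec} on \eqref{sol} in three steps.

\paragraph{The line integral.} Under the substitution $u'=f(z')$ we have $W_{m+1}\,du'=\omega(z')\,dz'$, with
\begin{equation}
\omega(z')=\frac{\MN}{f'(z')}\Big\langle\Big(\bT(z')-\frac c{12}\{f,z'\}\Big)X\Big\rangle .
\end{equation}
Expand in $a$ with the points $z_j$ and $Z_l$ held fixed. At each order $\omega$ is a rational function, with poles only at $P\in\{z_j,Z_l\}$, and it decays as $z'^{-3}$. In particular its residues sum to zero. It follows that
\begin{equation}\label{prim}
\int^udu'\,W_{m+1}=\sum_P\Res_{z'=P}\ \omega(z')L(z-z'),\qquad z=f^{-1}(u).
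\end{equation}
Indeed, the $z$-derivative of the right-hand side is the partial fraction expansion of $\omega(z)$. As $\im u\to\pm\infty$ the right-hand side tends to $\pm\frac{i\pi}2\sum_P\sgn\re(z-P)\,\Res_P\omega$. The two limits cancel in the average \eqref{chi}, so the integration constant is also correct.

\paragraph{The finite part.} The finite part is defined in the variable $s=u-w_i$, while \eqref{prim} is simplest in the variable $\zeta=\zeta_i(z)$. The normal form was chosen so that the two finite parts agree. To see this, write \eqref{nf} as
\begin{equation}
\frac\zeta s=1-\frac{a_i}s\Big(L(s)+\log\frac\zeta s\Big).
\end{equation}
At each order in $a_i$, the solution $\zeta/s$ is a polynomial in $1/s$ and $L(s)$. If the symbol $L(s)$ is set to zero, the unique power series solution is $\zeta/s=1$. Setting $L(s)$ to zero thus sends $\zeta^n\to s^n$ for every integer $n$, and $L(\zeta)\to0$. At each order, \eqref{prim} is a Laurent series in $\zeta$ plus a multiple of $L(\zeta)$. Its finite part in $s$ is therefore its constant term in $\zeta$. This holds whether $u$ approaches $w_i$ from later or from earlier times.

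The terms of \eqref{prim} with $P\ne z_i$ are regular at $\zeta=0$. In the term with $P=z_i$ we write
\begin{equation}
L(z-z')=L\big(\zeta-\zeta_i(z')\big)+\log\frac{z-z'}{\zeta-\zeta_i(z')} .
\end{equation}
The first piece produces only $L(\zeta)$ and negative powers of $\zeta$. The second is holomorphic and equals $-\log\sigma_i(z')$ at $\zeta=0$. Hence
\begin{equation}\label{FP1}
\FP_{u\to w_i}\int^udu'\,W_{m+1}=\sum_{P\ne z_i}\Res_{z=P}\ \omega(z)L(z-z_i)-\Res_{z=z_i}\ \omega(z)\log\sigma_i(z).
\end{equation}

\paragraph{The Ward identities.} Let $\delta$ denote $\p/\p a_i$ at fixed $w_j$ and $u_l$. On functions of $z$ it is also taken at fixed $z$. Varying \eqref{f} and \eqref{nf} gives
\begin{equation}\label{df}
\delta f=L(z-z_i)-\sum_j\frac{a_j\,\delta z_j}{z-z_j},\qquad
\delta f-\delta_{ij}L(\zeta_j)=f'v_j\quad\text{near }z_j ,
\end{equation}
where $v_j\equiv\delta\zeta_j/\zeta_j'$ is holomorphic near $z_j$. The rational function $\omega(z)\sum_ja_j\delta z_j/(z-z_j)$ has zero total residue, so we may subtract its residues from \eqref{FP1}. Using \eqref{df}, and writing $v\equiv\delta f/f'$, we find
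\begin{equation}\label{FP2}
\FP_{u\to w_i}\int^udu'\,W_{m+1}=\sum_l\Res_{z=Z_l}\ v\,f'\omega+\sum_j\Res_{z=z_j}\ v_j\,f'\omega .
\end{equation}

Now $f'\omega=\MN\langle(\bT-\frac c{12}\{f,z\})X\rangle$, so the part containing $\bT$ is a sum of local conformal transformations. From $\zeta_j=\kappa_j(z-z_j)+\dots$ we have
\begin{equation}\label{vz}
v_j(z_j)=-\delta z_j,\qquad v_j'(z_j)=\delta\log\kappa_j ,
\end{equation}
and therefore
\begin{equation}
\Res_{z=z_j}\ v_j\bT(z)\,\kappa_j^{-\bh_j}\tO_j(z_j)=\kappa_j^{-\bh_j}\big(\bh_j\,\delta\log\kappa_j-\delta z_j\,\p\big)\tO_j=-\delta\big[\kappa_j^{-\bh_j}\tO_j(z_j)\big].
\end{equation}
At $Z_l$ the residue gives $f'^{-2}(v\,\p\bT+2v'\bT+\frac c{12}v''')$. The inverse map varies by $\delta f^{-1}=-v$, so by the chain rule for the Schwarzian this is minus the variation of the $l$-th stress tensor factor in $X$. Altogether,
\begin{equation}
-\FP_{u\to w_i}\int^udu'\,W_{m+1}=\MN\,\delta\langle X\rangle+\frac c{12}\,\MN\langle X\rangle\sum_j\oint_{z_j}\frac{dz}{2\pi i}\,v_j\{f,z\}.
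\end{equation}
Thus \eqref{sol} solves \eqref{rec} for all $m$, provided that
\begin{equation}\label{Neq}
\delta\log\MN=\frac c{12}\sum_j\oint_{z_j}\frac{dz}{2\pi i}\,v_j\,\{f,z\}.
\end{equation}
The residues were taken after expanding in $a$. The contour in \eqref{Neq} is therefore a circle of fixed radius, which encloses both $z_j$ and $\xi_j$.

\subsection{The anomaly factor}

Equations like \eqref{Neq} are familiar from the stress tensor method for twist fields \cite{DFMS} and from the theory of tau functions \cite{KK}. We integrate it directly. We take all $a_j$ small and non-zero, and the result extends to $a_j=0$ by analyticity.

From \eqref{f}, $f''/f'=\sum_j\big[(z-\xi_j)^{-1}-(z-z_j)^{-1}\big]$. Let $B_j$ and $C_j$ be the constant terms of this function at $z_j$ and at $\xi_j$,
\begin{equation}
B_j=\sum_l\frac1{z_j-\xi_l}-\sum_{l\ne j}\frac1{z_j-z_l},\qquad
C_j=\sum_{l\ne j}\frac1{\xi_j-\xi_l}-\sum_l\frac1{\xi_j-z_l}.
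\end{equation}
The singular parts of the Schwarzian at these points are
\begin{equation}
\{f,z\}\sim\frac{1}{2(z-z_j)^2}+\frac{B_j}{z-z_j},\qquad
\{f,z\}\sim-\frac3{2(z-\xi_j)^2}-\frac{C_j}{z-\xi_j}.
\end{equation}
By \eqref{vz}, the residue of $v_j\{f,z\}$ at $z_j$ is $\frac12\delta\log\kappa_j-B_j\delta z_j$.

At $\xi_j$, set $\nu_j=\zeta_j'(\xi_j)$ and $\nu_j^{(2)}=\zeta_j''(\xi_j)$. Using $\zeta_j(\xi_j)=-a_j$ and \eqref{fprime}, we find
\begin{equation}
v_j(\xi_j)=-\delta\xi_j-\frac{\delta a_j}{\nu_j},\qquad
v_j'(\xi_j)=\delta\log\nu_j+\frac{\nu_j^{(2)}\delta a_j}{\nu_j^2},\qquad
C_j=\frac{3\nu^{(2)}_j}{2\nu_j}+\frac{\nu_j}{a_j}.
\end{equation}
The terms with $\nu_j^{(2)}$ cancel in the residue at $\xi_j$, which is $-\frac32\delta\log\nu_j+C_j\delta\xi_j+\delta\log a_j$.

The sum over $j$ is a total variation. Equation \eqref{ares} gives
\begin{equation}
\sum_j\big(C_j\delta\xi_j-B_j\delta z_j+\delta\log a_j\big)=\delta\log D .
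\end{equation}
Also $\nu_j^2=-a_jf''(\xi_j)$ by \eqref{fprime}, so \eqref{f} and \eqref{ares} give $\prod_j\nu_j^2=D^2$. The right-hand side of \eqref{Neq} is then $\frac c{24}\,\delta\log(D^{-1}\prod_j\kappa_j)$, and
\begin{equation}
\MN=\Big(D^{-1}\prod_j\kappa_j\Big)^{c/24}.
\end{equation}

To summarize, to all orders in the $a_j$ we have
\begin{equation}\label{chiral}
\boxed{\ \Big\langle\prod_{j=1}^NV_{a_j}(w_j)\Big\rangle=D^{-\frac c{24}}\prod_{j=1}^N\kappa_j^{\frac c{24}-\bh_j}\ \Big\langle\prod_{j=1}^N\tO_j(z_j)\Big\rangle\ }
\end{equation}
with the $z_j$ determined by \eqref{wz}. The same expression solves \eqref{rec} for every $i$ and for either direction of point splitting. The result is therefore independent of that direction, and of the order in which the dressings at different points are built.

\section{Correlation functions in momentum space}\label{sec:mom}

We now transform \eqref{chiral} to momentum space, where it is no longer necessary to invert \eqref{wz}. We treat general $N$ first and then study $N=2$ in detail.

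\subsection{The $N$-point functions}

Define $\MG_N$ by $\langle\prod_i\MO_i(x_i,E_i)\rangle=\delta(\sum_iE_i)\,\MG_N$. We insert \eqref{left} and \eqref{chiral} into \eqref{op} and change the integration variables from $w_i$ to $z_i$. Order by order in $a$, this changes the integrand by total derivatives of polynomially bounded functions, which do not contribute to the transform. The Jacobian is $D$, and \eqref{wz} gives
\begin{equation}
e^{\sum_iE_iw_i}=e^{\sum_iE_iz_i}\prod_{i<j}z_{ij}^{\gamma_{ij}}\prod_i\kappa_i^{-\gamma_i}.
\end{equation}
Collecting the factors and using translation invariance to set $z_N=0$, we arrive at \eqref{main}. The contours are vertical lines with $\re z_1>\dots>\re z_N$.

The expansion of $\MR$ in $\lambda$ contains no logarithms, which explains why the leading-log approximation does not see it. Note also that $\MR=1$ identically when $c=24$ and all $\bh_{\lambda,i}=1$. These are the criticality and mass-shell conditions of the light-cone string.

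\paragraph{Convergence.} We now show that $\MG_N$, as a distribution in the energies, is entire in $\lambda$. Smear it with a smooth function of the $E_i$ of compact support, and let $\lambda$ be complex with $|\lambda|<\Lambda$. Then the $\gamma_{ij}$ are bounded, and $|a_i|\le A$ for some $A$.

By \eqref{eta}, \eqref{kappa} and \eqref{D}, the functions $\log\kappa_i$ and $\log D$ depend only on the ratios $a_l/z_{ij}$. They are holomorphic and bounded when all these ratios are smaller than some constant $\varepsilon_N$. By Cauchy's theorem, each term of the perturbation series is unchanged if we move the contours apart until $\re z_{i,i+1}>A/\varepsilon_N$.

On the new contours the full integrand of \eqref{main} is holomorphic in $\lambda$. Apart from the phase $e^{i\sum_i E_i\im z_i}$, it is bounded by a fixed power of the $|\im z_i|$, and its $E$-derivatives only bring additional logarithms. Integrating by parts in the $E_i$ then makes the $z$-integrals converge absolutely and uniformly in $\lambda$. The smeared correlator is thus holomorphic for $|\lambda|<\Lambda$, and its Taylor series is the perturbation series. Since $\Lambda$ is arbitrary, the series converges for all $\lambda$.

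\paragraph{The factor $\MR$ is not a normalization.} At first order in $\lambda$ the central charge drops out, and
\begin{equation}\label{R1}
\MR=1+\sum_{i<j}\frac{r_{ij}}{z_{ij}}+O(\lambda^2),\qquad r_{ij}=(1-\bh_i)a_j-(1-\bh_j)a_i .
\end{equation}
Suppose we try to absorb this term by rescaling each operator with a factor $1+\lambda n_iE_i$, whose form is fixed by dimension and spin. In a three-point function, integration by parts turns the rescaling into $\lambda\sum_{i<j}(n_i-n_j)\bh_{ij}/z_{ij}$, where $\bh_{12}=\bh_1+\bh_2-\bh_3$ and so on. Absorption would require the cyclic sum of $r_{ij}/\bh_{ij}$ to vanish. For weights $(\bh,\bh,\bh_3)$ and charges $(q,-q,0)$, this sum is
\begin{equation}
\frac{r_{12}}{\bh_{12}}+\frac{r_{23}}{\bh_{23}}+\frac{r_{31}}{\bh_{31}}=-\frac{\lambda q}{\pi}\,\frac{(\bh-\bh_3)(2-\bh_3)}{\bh_3(2\bh-\bh_3)},
\end{equation}
which is generically non-zero.

\subsection{The two-point function}

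For $N=2$ we have $E_1=-E_2=E$ and $a_1=-a_2=a$. We normalize the CFT correlator as $x^{-2h}\bar x^{-2\bh}$ and take $\bh>0$. Parametrize the separation by $z_{12}=r(1+\tau)^2$ with $\tau\equiv a/r$. Then \eqref{eta} is solved by $\eta_1=\eta_2=(1+\tau)^{-1}$, and
\begin{equation}\label{two}
\kappa_1=\kappa_2=\frac{e^\tau}{(1+\tau)^2},\qquad D=\frac{1-\tau}{1+\tau},\qquad
w\equiv w_{12}=r+2a-\frac{a^2}r-2a\log r .
\end{equation}
The right-moving part of \eqref{chiral} becomes
\begin{equation}\label{Gw}
G_a(w)=r^{-2\bh}e^{-2\bh\tau}\left[\frac{e^{2\tau}}{(1+\tau)^3(1-\tau)}\right]^{c/24}.
\end{equation}
We write $\MG_2=x^{-2h_\lambda}\rho(E)$, where $\rho$ is the right-moving spectral density. Using $dw=(1-\tau)^2dr$ and the coefficients $\Phi_n$ of \eqref{F}, we have
\begin{equation}\label{rhoint}
\rho(E)=\int\frac{dw}{2\pi i}\,e^{Ew}G_a(w)=e^{2\gamma}\int\frac{dr}{2\pi i}\,e^{Er}\,r^{-2\bh_\lambda}\sum_{n=0}^\infty\Phi_n\Big(\frac ar\Big)^n .
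\end{equation}
This vanishes for $E<0$. For $E>0$ we bend the contour into a Hankel loop lying in $|r|>|a|$ and integrate term by term, which gives
\begin{equation}\label{rho}
\rho(E)=E^{2\bh_\lambda-1}e^{2\gamma}\sum_{n=0}^\infty\frac{\Phi_n\gamma^n}{\Gamma(2\bh_\lambda+n)}=\frac{E^{2\bh_\lambda-1}}{\Gamma(2\bh_\lambda)}\,\MF(\gamma).
\end{equation}
The generating function of the $\Phi_n$ is holomorphic in the unit disk, so the sum is entire in $\gamma$.

At each order in $\lambda$, $\MF$ is a polynomial in $\bar p$, and so it multiplies the Euclidean correlator as well. For $h=\bh$, in the normalization of \cite{CDS},
\begin{equation}
\langle\MO_{q}(p,\bar p)\MO_{-q}(-p,-\bar p)\rangle=\frac{\pi\Gamma(1-2h_\lambda)}{\Gamma(2h_\lambda)}\Big(\frac{|p|}2\Big)^{4h_\lambda-2}\MF(\gamma).
\end{equation}
In \cite{CDS} the subleading logarithms were collected into polynomials $A_n(\theta)$ in $\theta=\log\bar x$, of which two were computed. All of them now follow from
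\begin{equation}
\sum_{n=0}^\infty\frac{(-2\gamma)^n}{n!}A_n(\theta)=e^{-2\gamma\theta}\MF(\gamma).
\end{equation}
In particular,
\begin{equation}\label{A12}
A_1=\theta-\frac{\bh-1}{2\bh},\qquad
A_2=\theta^2-\frac{\bh-1}{\bh}\,\theta+\frac{\bh^3-\bh^2+\bh+1}{2\bh^2(2\bh+1)}+\frac{c}{48\bh(2\bh+1)} .
\end{equation}
The polynomial $A_1$ agrees with \cite{CDS}, but the subleading terms of $A_2$ do not. In Appendix \ref{app:second} we confirm \eqref{A12} by direct integration.

\paragraph{High energies.} For real $\lambda\ne0$ and $k>0$, both $a$ and $\gamma$ are positive at large $E$. Setting $\tau=e^{-\vartheta}$ in \eqref{rhoint} gives
\begin{equation}\label{Omega}
\rho=a^{1-2\bh}\Big(\frac ea\Big)^{2\gamma}\int\frac{d\Omega}{2\pi i}\,e^{\gamma\Omega}\,\MS,\qquad
\Omega\equiv2(\sinh\vartheta-\vartheta),\qquad \MS\equiv a^{2\bh}G_a ,
\end{equation}
where $\MS$ depends only on $\tau$. The contour runs from $\vartheta=\infty-i\pi$ to $\vartheta=\infty+i\pi$ inside the region $\re\vartheta>0$, in which $\MS$ is holomorphic.

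We deform it to the curves $\im\Omega=0$ that leave $\vartheta=0$ at angles $\pm\pi/3$, joined by a small arc. Along these curves $\Omega$ decreases from $0$ to $-\infty$, so the contour is a Hankel loop in the $\Omega$-plane. Near the origin $\Omega\simeq\vartheta^3/3$, and
\begin{equation}
\MS=K\,\Omega^{-c/72}\big(1+O(\Omega^{2/3})\big),\qquad K\equiv2^{-c/8}\,3^{-c/72}\,e^{c/12-2\bh}.
\end{equation}
For $c>0$, Watson's lemma for loop integrals then gives, as $\gamma\to\infty$,
\begin{equation}\label{UV}
\rho=\frac{K\,a^{1-2\bh}}{\Gamma(c/72)}\Big(\frac ea\Big)^{2\gamma}\gamma^{\frac c{72}-1}\big(1+O(\gamma^{-2/3})\big),\qquad
\MF\simeq\frac{\sqrt\pi\,K}{\Gamma(c/72)}\,4^{\bh+\gamma}\,\gamma^{\frac c{72}-\frac12}.
\end{equation}
The leading logarithms therefore give the correct leading term of $\log\rho$, but they miss an exponentially large factor. The factor $4^\gamma$ can be absorbed by rescaling $\mu$, whereas the power of $\gamma$ cannot.

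The exponent has a geometric meaning. At $\tau=1$ the two simple zeros of $f'$ merge into a double zero. The number $c/72=2\cdot\frac c{16}-\frac c9$ is the exponent in the OPE of two $\mathbb Z_2$ twist fields into a $\mathbb Z_3$ twist field.

\paragraph{Positivity.} For $\lambda q>0$, the shift $\gamma$ reaches its minimum $-q^2/2k$ at a positive energy. If $\bh<q^2/2k$, as for compact boson vertex operators with $h>\bh$, there is a range of energies where $-1<2\bh_\lambda<0$. In that range the leading-log density $E^{2\bh_\lambda-1}/\Gamma(2\bh_\lambda)$ is negative. The exact density does not have this defect. We prove in Appendix \ref{app:pos} that, if the undeformed CFT is unitary,
\begin{equation}\label{pos}
\rho(E)\ge0\qquad\text{for all real }\lambda\text{ and all }E>0 .
\end{equation}

\subsection{Extension to the $T\bar T$ deformation}

The physical operators of the $T\bar T$ deformation \cite{CDLS} carry a stress tensor dressing in each sector. Let $E_L$ and $E_R$ be the two light-cone energies. The dressing parameters are $a_L=\alpha E_R$ and $a_R=\alpha E_L$, where $\alpha$ is the coupling, normalized so that the weights shift by $\gamma=\alpha E_LE_R$.

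Section \ref{sec:map} used only the Ward identities of one chirality, and so it applies to each sector separately. With the normal ordering \eqref{NO}, we obtain
\begin{equation}
\MG_N^{T\bar T}=\int\prod_{i=1}^{N-1}\frac{dz^L_i\,dz^R_i}{(2\pi i)^2}\;e^{\sum_i(E_{Li}z^L_i+E_{Ri}z^R_i)}\prod_{i<j}\big(z^L_{ij}z^R_{ij}\big)^{\gamma_{ij}}\,\MR_L\MR_R\,\Big\langle\prod_{i}\tO_i(z^L_i,z^R_i)\Big\rangle ,
\end{equation}
with $\gamma_{ij}=\alpha(E_{Li}E_{Rj}+E_{Lj}E_{Ri})$. Each of $\MR_L$ and $\MR_R$ is given by \eqref{main} with the parameters of its own sector. The convergence argument is unchanged, so these distributions are entire in $\alpha$. The two-point function is the product of two densities of the form \eqref{rho}. It equals the leading-log result of \cite{CDLS} multiplied by $\MF_L\MF_R$, and it is non-negative in a unitary theory for either sign of $\alpha$.

\section{The two-point function in position space}\label{sec:pos}

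In position space the leading-log series diverges, and it was Borel summed in \cite{CDS}, following \cite{HR}. We instead sum the full series at fixed energy, where it converges, and then transform back:
\begin{equation}\label{Gpos}
G(x,\bar x)\equiv\int_0^\infty dE\;e^{-E\bar x}\,x^{-2h_\lambda}\,\rho(E).
\end{equation}
This order of operations is natural because the operators are defined in momentum space. In this section the CFT is unitary, $\bh>0$, and $\lambda$ is real and non-zero.

\paragraph{Analyticity.} By \eqref{UV}, $\log\rho\simeq-\frac{\lambda^2k}{4\pi^2}E^2\log E$ at large $E$. This decay dominates the factor $e^{-E\bar x-2\gamma\log x}$ for all values of $\bar x$ and $\log x$. Near $E=0$ the density behaves as $E^{2\bh-1}$, which is integrable. Hence $G$ is an entire function of $\bar x$ and $\log x$, and no lateral or principal value prescription is needed.

\paragraph{Time separation.} Set $x=\bar x=t_E>0$. Unitarity gives $h\ge q^2/2k$, and hence $h_\lambda\ge0$. The function $e^{-Et_E}t_E^{-2h_\lambda}$ is then completely monotonic in $t_E$, and \eqref{pos} implies
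\begin{equation}
(-1)^n\frac{d^n}{dt_E^n}\,G(t_E,t_E)>0,\qquad n=0,1,2,\dots
\end{equation}
for every charge and every coupling. The correlator is positive, decreasing, convex and real analytic. The oscillations, sign changes and cusps in $t_E$ reported in \cite{CDS} belong to the Borel sum of the truncated series, and are absent from \eqref{Gpos}.

\paragraph{Weak coupling.} As $\lambda\to0$, the full position-space perturbation series is an asymptotic expansion of \eqref{Gpos}, provided that
\begin{equation}\label{thr}
|x|\,\re\bar x>2 .
\end{equation}
To prove this, split the integral at $E=|\lambda|^{-1/2}$. Below this value, $\gamma$ and $\gamma\log E$ are uniformly small and $|\gamma|\le C|\lambda|E$. Taylor's theorem then reproduces the perturbative integrand, with a remainder bounded by $|\lambda|^n$ times an integrable function.

Above this value there are two cases. Where $\gamma<0$ it is bounded below by $-q^2/2k$, and $|x^{-2\gamma}\rho|\le CE^{2\bh-1}$. Where $\gamma\ge0$, equations \eqref{rho} and \eqref{UV} give
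\begin{equation}
|x^{-2\gamma}\rho|\le C\,E^{2\bh-1}(1+\gamma)^M\exp\Big(2Ea\log\frac{e}{a|x|}\Big)\le C\,E^{2\bh-1}(1+\gamma)^Me^{2E/|x|},
\end{equation}
with $C$ and $M$ independent of $\lambda$. The last step uses the maximum of the exponent, at $a=1/|x|$. Under \eqref{thr} this part of the integral is exponentially small, as are the corresponding tails of the perturbative terms.

The condition is sharp for real positive $x$ and $\bar x$. If $x\bar x<2$, the region $a\simeq1/x$ contributes $\exp\big[\frac{8\pi^2}{\lambda^2k x^2}(2-x\bar x)\big]$ up to powers of $\lambda$, and by \eqref{pos} nothing can cancel it.

\paragraph{Short distances.} Let $t_E\to0$ at fixed $\lambda$, and set $a=\hat a/t_E$. By \eqref{UV}, the logarithm of the integrand is $\frac{16\pi^2}{\lambda^2k\,t_E^2}\,\hat a^2\log(e/\hat a)+O(1/t_E)$. Its maximum is at $\hat a=\sqrt e$, and Laplace's method gives
\begin{equation}\label{short}
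\log G(t_E,t_E)\simeq\frac{8\pi^2e}{\lambda^2k\,t_E^2},\qquad t_E\to0 .
\end{equation}
The correlator thus has an essential singularity, whose leading form is independent of $h$, $\bh$, $q$ and $c$. This replaces the softened power law suggested by the leading logarithms.

The statements \eqref{thr} and \eqref{short} are in units where $\mu=1$. Changing $\mu$ multiplies each operator by $\mu^{-2\gamma}$. Since $\gamma$ is quadratic in $E$, this amounts to a Gaussian smearing along the right-moving direction, and so $\mu$ is part of the definition of the operator.

\section{Summary}\label{sec:sum}

We have computed the correlators of physical operators in $J\bar T$-deformed CFTs without the leading-log approximation. Point splitting leads to the recursion \eqref{rec}, which is solved by the map \eqref{f} with the local coordinates \eqref{nf}. The result is the identity \eqref{chiral} and the $N$-point formula \eqref{main}, which is entire in the coupling. For two points we obtained the spectral density \eqref{rho}, its high-energy behavior \eqref{UV} and its positivity \eqref{pos}. These determine the position-space correlator \eqref{Gpos} and the region \eqref{thr} in which perturbation theory describes it.

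The results rest on the assumption made in \cite{CDS}, that dressed operators with CFT correlators exist. They refer to the normal ordering \eqref{NO}. A different momentum-dependent normalization would change $\MF$ and the position-space behavior, but would not remove $\MR$.

Several questions remain. We have proved positivity and the existence of a position-space transform only for two-point functions. The high-energy limit of \eqref{main} for $N\ge3$ is also open; we expect it to involve collisions of the zeros $\xi_i$. Finally, three-point functions normalized by two-point functions do not depend on the normalization of the operators. Comparing them with worldsheet computations would be a sharper test of the holographic dualities than the matching of shifted weights.

\appendix

\section{Details of calculations}\label{app:details}

This appendix contains an independent check of the exact formula and the proof of \eqref{pos}.

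\subsection{Checks at second order}\label{app:second}

We use $\theta=\log w$. For $a_2=0$, equation \eqref{chiral} gives $[z(z-a_1)]^{-\bh}$ with $w=z-a_1\log z$. Its second derivative in $a_1$ is
\begin{equation}\label{same}
\big\langle\no{\bchi^2\tO}(w)\,\tO(0)\big\rangle=\frac{\bh(\bh+1)-2\bh(2\bh+3)\theta+2\bh(2\bh+1)\theta^2}{w^{2\bh+2}} .
\end{equation}
This agrees with Appendix A.2 of \cite{CDS}. It is the first term that depends on how several factors of $\bchi$ at one point are ordered.

For $a_1=-a_2=a$, inverting \eqref{two} gives $r=w+2a(\theta-1)+a^2(4\theta-3)/w+\dots$. The coefficient of $a^2$ in \eqref{Gw} is then
\begin{equation}\label{G2}
\frac{2\bh^2+6\bh+\frac c{12}-4\bh(2\bh+3)\theta+4\bh(2\bh+1)\theta^2}{w^{2\bh+2}}=2\,\p_w^2\big[A_2(\theta)\,w^{-2\bh}\big],
\end{equation}
with $A_2$ as in \eqref{A12}. The difference between \eqref{same} and \eqref{G2} is the mixed term,
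\begin{equation}\label{mixed}
\big\langle\no{\bchi\tO}(w)\,\no{\bchi\tO}(0)\big\rangle=-\frac{\frac c{12}+\bh^2(2\theta-1)^2+\bh(2\theta^2-6\theta+5)}{w^{2\bh+2}} .
\end{equation}

We now derive \eqref{mixed} without the conformal map. With $\psi(u)\equiv w/[u(u-w)]$, the Ward identity gives
\begin{equation}
\frac{\langle\bT(u)\bT(u')\tO(w)\tO(0)\rangle}{\langle\tO(w)\tO(0)\rangle}=\frac{c/2}{(u-u')^4}+\bh^2\psi(u)^2\psi(u')^2+\frac{2\bh\,\psi(u)\psi(u')}{(u-u')^2}.
\end{equation}
Take $w>0$, with $u$ later than $w$ and $u'$ earlier than $0$. The contours can then be rotated so that $u$ comes from $+\infty$ and $u'$ from $-\infty$. The first two terms have finite parts $-c/(12w^2)$ and $-\bh^2(2\theta-1)^2/w^2$. In the third we substitute $u=w/(1-s)$ and $u'=-ws'/(1-s')$, which gives
\begin{equation}
-\frac{2\bh}{w^2}\,\FP\int^1\!\frac{ds}s\int^1\!\frac{ds'}{s'}\,\frac{(1-s)^2(1-s')^2}{(1-ss')^2}
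=-\frac{2\bh}{w^2}\bigg[\Big(\theta-\frac32\Big)^2+\sum_{n=1}^\infty\frac{4}{n^2(n+1)(n+2)^2}\bigg].
\end{equation}
The lower limits are the splitting distances divided by $w$. The sum telescopes to $1/4$, and we recover \eqref{mixed}.

The mixed term printed in \cite{CDS} exceeds \eqref{mixed} by $\bh(2\theta+5)w^{-2\bh-2}$. Positivity gives a further way to decide between the two. The Gram determinant of the states $\tO|0\rangle$ and $\no{\bchi\tO}|0\rangle$ is proportional to $\frac c{12}+\bh(2\theta^2-6\theta+5)$ according to \eqref{mixed}, which is always positive. With the expression of \cite{CDS} it would be proportional to $\frac c{12}+\bh(2\theta^2-8\theta)$, which is negative at $\theta=2$ when $\bh>c/96$.

\subsection{Positivity of the spectral density}\label{app:pos}

Assume that the CFT is unitary, and fix the left-moving coordinate of the ket in the left half-plane. For $\re w<\re u_l<0$, consider
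\begin{equation}
\Psi_n=\bT(u_1)\cdots\bT(u_m)\,\no{\bchi^{\,n}\tO}(w)\,|0\rangle .
\end{equation}
Conjugation acts as $\bT(u)^\dagger=\bT(-u^*)$ and $\bchi(u)^\dagger=-\bchi(-u^*)$. We show by induction on $n$ that the $\Psi_n$ are vectors in the Hilbert space, and that their overlaps are the corresponding Taylor coefficients of \eqref{sol} with $N=2$. For $n=0$ this is a property of the CFT.

Suppose that it holds up to order $n$, for all $m$. By \eqref{sol}, the overlaps continue analytically in the $u_l$ throughout the left half-plane, with singularities only where points collide. A holomorphic vector-valued function continues together with its overlaps, because the squared norms of its Taylor coefficients are Taylor coefficients of the overlap. This is a standard argument in axiomatic field theory \cite{Glaser}. We may therefore move the argument $u$ of one stress tensor freely in the left half-plane, avoiding the other points.

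Bend the two half-lines in \eqref{chi} so that they go to infinity in the directions $e^{\pm3\pi i/4}$. This changes no correlator, since the integrands decay as $u^{-3}$ up to logarithms. On the bent lines the distance from $u$ to its mirror image $-u^*$ is of order $|u|$. Equation \eqref{sol} then gives a squared norm of order $|u|^{-4}$, so the integral defining $\bchi(u)$ converges in norm.

Near $u=w$, the overlaps of the resulting vector are polynomials of degree at most $n+1$ in $L(u-w)$, with Laurent series as coefficients. The finite part can be extracted by Lagrange interpolation between $n+2$ sheets of the logarithm, followed by an average over a small circle. This is an integral over a compact contour, and so it also converges in norm. It defines the vector $\Psi_{n+1}$. Norm-convergent integrals commute with inner products, so the overlaps of $\Psi_{n+1}$ are those given by \eqref{rec}. This completes the induction.

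Now fix a real $a$. For $\re w$ sufficiently negative, \eqref{chiral} is holomorphic in a polydisk $|a_1|,|a_2|<A$ with $A>|a|$. Cauchy's estimates then show that $V_{-a}(w)|0\rangle=\sum_na^n\Psi_n/n!$ converges in norm. It follows that $G_a(w_0+iy)$ is a positive-definite function of $y$ for large $w_0$. By Bochner's theorem its transform \eqref{rhoint} is non-negative for all $E$. Setting $a$ to its value \eqref{agamma} gives \eqref{pos}.

For $a>0$ there is also an algebraic proof, which provides a separate check on \eqref{Gw}. In the notation of \eqref{Omega}, let $\mathcal D\equiv-\p_\Omega=\tau^2(1-\tau)^{-2}\p_\tau$, $U\equiv\tau/(1-\tau)$ and $Y\equiv\tau/(1+\tau)$. Then
\begin{equation}
\mathcal DU=U^2(1+U)^2,\qquad \mathcal DY=\tfrac14(U+Y)^2,\qquad
\mathcal D\log\MS=2\bh\,U+\frac c{24}\,U^2(U+3Y).
\end{equation}
For $\bh,c\ge0$, every $\mathcal D^n\MS$ is therefore $\MS$ times a polynomial in $U$ and $Y$ with non-negative coefficients. Thus $\MS$ is completely monotonic for $\Omega>0$. By Bernstein's theorem it is the Laplace transform of a non-negative measure, which by \eqref{Omega} is proportional to $\rho$.

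\section{Comparison to earlier results}\label{app:compare}

\paragraph{Other operators in the $J\bar T$ deformation.} The operators of \cite{Guica21} have exactly known correlators. They are dressed with currents and with the zero mode of $\bT$ only, so the problem solved in Section \ref{sec:map} does not arise for them. Their differences from \eqref{CDSop} are discussed in \cite{CDS}.

The operators of \cite{Barbosa} are BRST-closed completions of a relational dressing, defined for $c=24$. Their two-point function has the structure of \eqref{rho}, with the analogue of $\MF$ known through $O(\lambda^2)$. Its first-order term agrees with $\MF=1+\gamma(\bh-1)/\bh+\dots$ once the couplings are matched. The BRST completion is not unique, and we do not claim that the one chosen in \cite{Barbosa} coincides with \eqref{NO} at higher orders. Our result determines the factor to all orders for the operators \eqref{CDSop}, for any $c$ and any $N$.

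\paragraph{Worldsheet results.} The two-point functions of \cite{CSSW,DN} for single-trace $T\bar T$ have the form \eqref{rho} in each sector, with $\MF=1$. There is no conflict, since a two-point function alone cannot distinguish operators that differ by a momentum-dependent normalization. We have not compared higher-point functions.

\paragraph{Light-cone geometry.} The Mandelstam map and its anomaly factor are classical \cite{Mandelstam}; see \cite{BIM} for non-critical dimensions. They were used for $T\bar T$ in \cite{CKV}, with the same combination $c/24-1$ as in \eqref{main}. There the off-shell operators are defined through boundary states, and an integral formula is given for a three-point matrix element. In \cite{AB} the JT path integral localizes on a vielbein consisting of a constant plus point sources, which is the counterpart of $df$ in \eqref{f}. That work then evaluates the correlators at large momentum. The additional ingredient here is the normal form \eqref{nf}, which ties this geometry to the point-split operators and makes their correlators computable at all momenta.

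\end{document}
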